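\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Systolic freedom of crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz and Suciu proved that, for $2\le m<n$, the volume of a compact
$n$-manifold places no bound on its $m$-systole modulo torsion.  We
give a short elementary proof, which applies to finite polyhedra as
well.

The original proof passes through loop spaces and rational homotopy
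theory.  Here we average a closed form over a cubical grid, and are
left with a single local problem in $\R^n$, which we solve by an
explicit formula.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

How much topology does it take to build a metric of small volume and
large systole?  The existence of such metrics is the content of the
following theorem of M.~Katz and A.~Suciu \cite[Theorem~1.1]{KS2}.  In
this note we derive it from the calculus of differential forms.

\begin{theorem}
\label{thm:m}
Suppose that $2\le m<n$, that $X$ is a compact smooth $n$-manifold, and
that $\eps>0$.  Then there is a Riemannian metric $g$ on $X$ with
$\vol_n(g)<\eps$, for which every closed oriented $m$-dimensional
submanifold $M\subset X$ satisfies
\[
\vol_m(M)<1\implies [M]=0\text{ in }H_m(X,\Q).
\]
\end{theorem}

One says that $X$ is {\em $m$-systolically free modulo torsion}.

The existing proof is spread over several papers.  The freedom of
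products of spheres comes from twisted metrics modeled on an example of
M.~Gromov, combined with surgery \cite{G2,K1,KS1}.  Freedom is
transferred between spaces by a pullback lemma, which rests on the
coarea and isoperimetric inequalities \cite{BK,BKS,KS1}.  Serre's
finiteness theorem and the James construction reduce the problem to the
skeleta of $\Omega(S^{m+1})$ \cite{KS1}.  These are treated in
\cite{KS2} by Sullivan's localisation, with a separate argument for
$m=2$.  This route is the one described in the survey \cite{CK}, and we
know of no other in the literature.  Katz \cite[Remark~2.3]{K2} noted
that the theorem seems to require classifying spaces, unlike its
analogue for a pair of complementary dimensions.

We use none of these results.  Our tools are triangulation, the
theorems of de Rham and Stokes, the Poincar\'e lemma with compact
supports, and the area formula.  Start with a closed $m$-form $\omega$
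whose periods are integral and detect rational homology.  We want to
show that $|\int_M\omega|<1$ for all small cycles $M$.  There are two
steps.
\begin{enumerate}
\item[(a)] We replace $\omega$ by an average of its pullbacks under
staircase maps.  The average is bounded by a metric of small volume,
except on certain cubes where it is a {\em crossing}: a sum
$\omega_1(x_1)+\dots+\omega_p(x_p)$ of bump forms in independent
variables $x_j\in\R^m$.
\item[(b)] Inside a crossing, the map $w\mapsto w^K$ lets us divide the
integral of $\omega_1$ by $K$ while multiplying that of $\omega_2$ by
$K$.  The division saves a factor of $K$ in volume.  The multiplication
costs nothing, because the second form can be moved off any given small
integer cycle.
\end{enumerate}

\begin{remark}[Sources]
Several ingredients are borrowed.  The use of degenerate metrics, made
definite and smooth at the end, goes back to I.~Babenko \cite{B}; see
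also \cite[Lemma~B.3]{KS1}.  Lower bounds by calibration are a basic
tool of \cite{BK,KS1}.  The shells of zero volume in
Section~\ref{sec:cross} play the part of the long cylinders of
\cite{BK} and \cite[\S5]{KS1}.  Maps of large degree appear in
\cite{BKS,KS1,KS2}, where they kill homotopy obstructions.  Staircase
maps, and averaging over their translates, are adapted from the
deformation theorem of Federer and Fleming \cite{FF}.  What we believe
to be new is the reduction to crossings (Lemma~\ref{lem:average}) and
the treatment of a crossing (Proposition~\ref{prop:cross}).
\end{remark}

Section~\ref{sec:constraint} explains why step (b) is needed, and
Section~\ref{sec:patch} sets up the notation.  Steps (b) and (a) are
carried out in Sections~\ref{sec:cross} and~\ref{sec:conclusion},
respectively.  Section~\ref{sec:james} is a supplement on the
`meromorphic maps' of \cite{KS2}, and plays no part in the proof.

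\section{Calibration versus constraint}
\label{sec:constraint}

A closed form of comass at most $1$ bounds the volume of every cycle
from below by its period.  No single form can prove Theorem~\ref{thm:m}
in this way.  Indeed, if such a form $\omega$ represents the generator
of $H^2(\C P^k,\Z)$, then
\begin{equation}
\label{eq:stable}
1=\int_{\C P^k}\omega^k\le \mathrm{const}_k\,\vol_{2k}(g).
\end{equation}
This is the mechanism of Gromov's stable systolic inequalities
\cite[7.4]{G1}.

We get around \eqref{eq:stable} by choosing the form after the cycle.
The metric is fixed first.  Each cycle of volume less than $1$ then
receives its own form in the class of $\omega$, which has comass at
most $1$ at the points of that cycle, and may be large elsewhere.

\section{Patching degenerate metrics}
\label{sec:patch}

From now on $2\le m<n$, and $X$ is either a finite $n$-dimensional
simplicial complex or a smoothly triangulated compact $n$-manifold,
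possibly with boundary.  A {\em metric} on $X$ is a Riemannian metric,
piecewise smooth in the first case and smooth in the second.

\begin{definition}
A {\em cycle} is a Lipschitz singular $m$-cycle $M=\sum z_k\sigma_k$ in
$X$ with nonzero integer coefficients $z_k$.  Its volume in a metric
$g$ is $\vol_m(M)=\sum|z_k|\vol_m(\sigma_k^*g)$.  Its support $\supp M$
is the union of the images of the $\sigma_k$.
\end{definition}

Let $D$ be the number of vertices of $X$.  In barycentric coordinates,
the map $t\mapsto t/\max_k t_k$ identifies $X$ with a union of closed
faces of the cube $[0,1]^D$, which we call the {\em faces} of $X$.  The
identification is bi-Lipschitz, and its inverse is a smooth embedding
on each face.

All differential forms take values in the Euclidean space $\R^b$, where
$b=b_m(X)$.  A form on $X$ means a smooth form defined near $X$ in
$\R^D$.  Since $X$ is a retract of a neighborhood, de Rham's theorem
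provides a closed $m$-form $\omega$ on $X$ whose components represent a
basis of $\operatorname{Hom}(H_m(X,\Z),\Z)$.  Thus for every cycle $M$,
\begin{equation}
\label{eq:periods}
\Bigl|\int_M\omega\Bigr|<1\implies [M]=0\text{ in }H_m(X,\Q).
\end{equation}

\begin{definition}
A {\em patch} $(A,h)$ is a compact subset $A$ of a face $F$, with a
smooth field $h$ of positive semidefinite quadratic forms defined near
$A$ in the affine span of $F$.  Its volume is $\int_A\sqrt{\det h}$ if
$\dim F=n$, and zero otherwise.  A {\em patchwork} on $Y\subset X$ is a
finite family of patches with union $Y$, whose overlaps have
$n$-dimensional measure zero.  Its volume is the sum of theirs.

A metric $g$ {\em majorizes} a patchwork if, for each patch, $g\ge h$
on $T_xF$ for all $x\in A$.  We say that $h$ {\em dominates} an
$m$-form $\eta$ at $x$ if
\[
|\eta(v_1,\dots,v_m)|\le\sqrt{\det h(v_i,v_j)}
\qquad\text{for all }v_1,\dots,v_m\in T_xF.
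\]
A patchwork dominates $\eta$ on a set $S$ if each of its patches
$(A,h)$ does so at all points of $A\cap S$.
\end{definition}

We will use two simple facts repeatedly.  First, if $h$ has rank less
than $n$ on $A$, then $(A,L^2h)$ has zero volume however large $L$ is.
Second, suppose that at some point
$\eta=\sum_I\eta_I\,du_{i_1}\wedge\dots\wedge du_{i_m}$, where
$du_i^2\le h$ for all the covectors involved.  Then, by Hadamard's
inequality, at that point
\begin{equation}
\label{eq:dom}
L^2h\text{ dominates }\eta\quad\text{whenever}\quad
L^m\ge{\textstyle\sum_I}|\eta_I|.
\end{equation}

\begin{lemma}[Patching Lemma]
\label{lem:patch}
Consider a patchwork on $X$.
\begin{enumerate}
\item[(a)] If its volume is less than $\eps$, then it is majorized by a
metric of volume less than $\eps$.
\item[(b)] If it dominates $\eta$ on the support of a cycle $M$, then
$|\int_M\eta|\le\vol_m(M)$ in every majorizing metric.
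\end{enumerate}
\end{lemma}

\begin{proof}
(a) We work on $X$ if it is a manifold, and on $\R^D$ otherwise.  For
each patch $(A_k,h_k)$, extend $h_k$ from $A_k$ to a global smooth
semidefinite field, and choose a smooth function $\psi_k$ with values
in $[0,1]$ and with $\psi_k^{-1}(1)=A_k$.  Fix a smooth metric $g_0$.
The metrics
\[
g_s=\tfrac1s\,g_0+{\textstyle\sum_k}(\psi_k)^s\,h_k,\qquad s=1,2,\dots,
\]
majorize the patchwork.  At a point lying in just one set $A_k$ they
converge to $h_k$.  By bounded convergence, their volumes on $X$ tend
to that of the patchwork.

(b) For each face $F$, the differential of a Lipschitz simplex $\sigma$
takes values in $TF$ at almost every point of $\sigma^{-1}(F)$.  So
$|\sigma^*\eta|$ is bounded almost everywhere by the volume element of
$\sigma^*g$.
\end{proof}

\section{Proof of systolic freedom of a crossing}
\label{sec:cross}

A closed oriented submanifold, once triangulated, is a cycle of the
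same volume.  Hence Theorem~\ref{thm:m} is contained in the following
statement.

\begin{theorem}
\label{thm:main}
For every $\eps>0$ there is a metric on $X$ of volume less than $\eps$
in which every cycle of volume less than $1$ vanishes in $H_m(X,\Q)$.
\end{theorem}

This also covers finite CW complexes \cite[Corollary~5.3]{KS2}, whose
freedom is by definition that of a homotopy equivalent simplicial
complex.  In this section we solve the local problem to which
Theorem~\ref{thm:main} will be reduced.

\begin{definition}
Suppose that $n=mp$, so that $p\ge2$.  Let $Q$ be an $n$-cube contained
in a face of $X$, with affine coordinates
$(x_1,\dots,x_p)\in([0,1]^m)^p$.  A {\em crossing} on $Q$ is a form
\[
\theta=\omega_1(x_1)+\dots+\omega_p(x_p),
\]
where each $\omega_j$ is an $m$-form with compact support in $(0,1)^m$,
and $\omega_j(x_j)$ is its pullback by the $j$-th projection.
\end{definition}

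\begin{prop}
\label{prop:cross}
Let $\theta$ be a crossing on $Q$, and let $\eps>0$.  There is a
patchwork on $Q$ of volume less than $\eps$ with the following
property.  If a cycle $M$ has volume less than $1$ in a metric on $X$
majorizing the patchwork, then the patchwork dominates $\theta+d\gamma$
on $\supp M$, for some form $\gamma$ with compact support in the
interior of $Q$.
\end{prop}

We need the Poincar\'e lemma in top degree, with the bound that comes
out of its usual proof (cf.\ \cite[\S4]{BT}).  Put $C=(-1,1)^m$ and
$dy=dy_1\wedge\dots\wedge dy_m$.

\begin{lemma}
\label{lem:poincare}
If $u\,dy$ has compact support in $C$ and integral zero, then it has a
primitive with compact support in $C$ and coefficients bounded by
$c_m\sup|u|$, where $c_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Fix a bump function $e$ on $(-1,1)$ of integral $1$, and put
\[
u_k=e(y_1)\cdots e(y_k)\int u\,dy_1\cdots dy_k,
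\]
so that $u_0=u$ and $u_m=0$.  The difference $u_{k-1}-u_k$ has integral
zero in the variable $y_k$.  Its integral $v_k$ from $-1$ to $y_k$
therefore has compact support in $C$.  The field $(v_1,\dots,v_m)$ has
divergence $u$, and its contraction with $dy$ is the required
primitive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
Identify each factor $(0,1)^m$ with $\R^m$ by a diffeomorphism taking
the support of $\omega_j$ into the open unit ball.  The interior of $Q$
becomes $\R^n$, and we keep the notation $x=(x_1,\dots,x_p)$ for the new
coordinates.  Put $r=|x|$ and $R=2\sqrt n+2$.  Choose a smooth function
$\rho\ge0$ on $\R^m$, equal to $1$ on $C$ and supported in $[-2,2]^m$,
and set
\[
q=\rho(x_1)|dx_1|^2+\dots+\rho(x_p)|dx_p|^2.
\]
This field extends smoothly across $\partial Q$.  On $\partial Q$, and
wherever $r\ge R-1$, one of its summands vanishes.  Thus
\begin{equation}
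\label{eq:rank}
\operatorname{rank}q\le n-m\quad\text{outside the ball }\{r<R-1\}.
\end{equation}

\smallskip\noindent
{\em Step 1: moving a degree from $x_1$ to $x_2$.}
Let $K$ be a positive integer, to be chosen in Step~3.  Write
$\R^m=\C\times\R^{m-2}$, and let $P(w,y')=(w^K,y')$.  Each form
$P^*\omega_j$ has compact support in $C$, and
$\int P^*\omega_j=K\int\omega_j$.  Let $P_j\colon\R^n\to\R^n$ apply $P$
to $x_j$ and leave the other variables alone.  Considering the cases
$|w|\ge1$ and $|w|\le1$, we see that $|P_j(x)|\ge|x|-1$.

Let $T$ be the linear map exchanging the $\C$-components of $x_1$ and
$x_2$.  Then $T\in SO(n)$ and $T^{-1}P_1T=P_2$.  Choose a smooth path
$T_r$ in $SO(n)$, equal to $T$ for $r\le2R$ and to the identity for
$r\ge3R$.  The smooth map $H(x)=T_r^{-1}P_1(T_rx)$ satisfies
\begin{equation}
\label{eq:H}
H=P_2\text{ for }r\le2R,\qquad H=P_1\text{ for }r\ge3R,\qquad
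|H|\ge r-1.
\end{equation}

\smallskip\noindent
{\em Step 2: the forms.}
Call a smooth function $f\colon\R^m\to[0,1]$ {\em admissible} if it has
compact support in $C$ and integral $1$.  For such an $f$, put
$\mu_f=(K\int\omega_2)\,f\,dy$.  Lemma~\ref{lem:poincare} gives forms
$\alpha$ and $\beta_f$, compactly supported in $C$, with
\[
d\alpha=\omega_1-\tfrac1KP^*\omega_1,\qquad
d\beta_f=\mu_f-P^*\omega_2.
\]
The coefficients of $\beta_f$ and $d\beta_f$ are bounded independently
of $f$.  Choose smooth functions $\chi_1,\chi_2$ of $r$ such that
\[
\chi_1=\begin{cases}0,&r\le3R,\\1,&r\ge4R,\end{cases}\qquad
\chi_2=\begin{cases}1,&r\le R,\\0,&r\ge2R.\end{cases}
\]
Let $\theta'=\frac1K\omega_1(x_1)+\omega_2(x_2)+\dots+\omega_p(x_p)$,
and define
\begin{equation}
\label{eq:form}
\theta_f=H^*\theta'+d\bigl(\chi_1\,\alpha(x_1)\bigr)
+d\bigl(\chi_2\,\beta_f(x_2)\bigr).
\end{equation}
This form is closed, and by \eqref{eq:H} it equals $\theta$ for
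$r\ge4R$.  Since $m<n$, we have $H^m_c(\R^n)=0$.  Hence
$\theta_f=\theta+d\gamma_f$, where $\gamma_f$ has compact support.  On
the central ball $B=\{r\le R\}$, formula \eqref{eq:form} reads
\begin{equation}
\label{eq:core}
\theta_f=\mu_f(x_2)+\tau,\qquad\text{where}\quad
\tau=\tfrac1K\omega_1(x_1)+{\textstyle\sum_{j\ge3}}\,\omega_j(x_j).
\end{equation}

\smallskip\noindent
{\em Step 3: the patches.}
On $B$ we take
\[
h_0=L_0^2\bigl(K^{-2/m}|dx_1|^2+|dx_2|^2+\dots+|dx_p|^2\bigr).
\]
In the coordinates $(K^{-1/m}x_1,x_2,\dots,x_p)$, the coefficients of
$\tau$ are bounded independently of $K$.  By \eqref{eq:dom} we can fix
$L_0\ge1$, independent of $K$, so that $h_0$ dominates $\tau$.  The
volume of $(B,h_0)$ is $L_0^n/K$ times the Euclidean volume of $B$.  We
now fix $K$ so that this is less than $\eps$.

On the rest of $Q$ we take three patches, depending on a constant $L$:
\[
\begin{array}{ll}
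L^2(q+dr^2)&\text{on }\{R\le r\le2R\}\cup\{3R\le r\le4R\},\\[2pt]
L^2H^*q&\text{on }\{2R\le r\le3R\},\\[2pt]
L^2q&\text{on }Q\setminus\{r<4R\}.
\end{array}
\]
By \eqref{eq:rank} and \eqref{eq:H}, each has rank at most $n-m+1<n$,
and therefore zero volume.

We claim that, for $L$ large, these three patches dominate $\theta_f$
for all admissible $f$ at once.  On the first patch $H$ is $P_2$ or
$P_1$.  So each term in the expansion of \eqref{eq:form} involves only
$dr$ and the components of a single $dx_j$, and vanishes unless
$x_j\in C$, in which case $q\ge|dx_j|^2$.  The coefficients are bounded
independently of $f$, so \eqref{eq:dom} applies.  In the same way,
$L^2q$ dominates $\theta$ and $\theta'$ everywhere once $L$ is large.
This settles the second patch, where $\theta_f=H^*\theta'$, and the
third, where $\theta_f=\theta$.  Fix such an $L$.  The patchwork is now
determined.

\smallskip\noindent
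{\em Step 4: avoiding the cycle.}
Let $\vol_m(M)<1$ in a majorizing metric $g$.  On $B$ we have
$g\ge|dx_2|^2$, and the coefficients of $M$ are at least $1$ in
absolute value.  By the area formula, the image $E\subset\R^m$ of the
compact set $B\cap\supp M$ under the projection $x_2$ has measure less
than $1$.  The open set $C\setminus E$ has measure greater than
$2^m-1>1$, so it contains the support of an admissible function $f$.
For this $f$, the form $\mu_f(x_2)$ vanishes on $B\cap\supp M$.  By
\eqref{eq:core}, $\theta_f=\tau$ at those points, and $h_0$ dominates
$\tau$.  Thus $\gamma=\gamma_f$ has the required property.
\end{proof}

\section{Averaging and conclusion of proof}
\label{sec:conclusion}

It remains to show that crossings are the only places where volume is
needed.

\begin{lemma}[Averaging Lemma]
\label{lem:average}
Let $\eps>0$.  There is a closed $m$-form $\bar\omega$ on $X$ with the
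same periods as $\omega$, and a finite, possibly empty, family of
$n$-cubes with disjoint interiors, such that:
\begin{enumerate}
\item[(a)] $\bar\omega$ restricts to a crossing on each of these cubes;
\item[(b)] on the closure of the rest of $X$, the form $\bar\omega$ is
dominated by a patchwork of volume less than $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $\phi\colon\R\to[0,1]$, equal to $0$ on
$(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$.  Let $N$ be a
large integer.  For $0\le i<N$, define a self-map of $\R^D$ by
\[
\Phi_i(t_1,\dots,t_D)=\bigl(\phi(Nt_1-i),\dots,\phi(Nt_D-i)\bigr).
\]
It sends each face of $[0,1]^D$ to itself, so the straight-line
homotopy joins $\Phi_i|_X$ to the identity within $X$.  Hence the
closed form
\[
\bar\omega=\frac1N\sum_{i=0}^{N-1}\Phi_i^*\omega
\]
has the same periods as $\omega$.

On a maximal face of dimension less than $n$, a large multiple of the
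Euclidean metric dominates $\bar\omega$ and has zero volume.  Divide
each $n$-dimensional face into $N^n$ equal cubes.  Number the free
coordinates of the face $t_1,\dots,t_n$.  A small cube $Q$ then has a
label $(i_1,\dots,i_n)\in\{0,\dots,N-1\}^n$ and coordinates
$y_k=Nt_k-i_k\in[0,1]$.  The nonempty sets $I_i=\{k: i_k=i\}$ form a
partition of $\{1,\dots,n\}$, and we call them the {\em blocks} of $Q$.

On $Q$, the function $\phi(Nt_k-i)$ equals $\phi(y_k)$ if $k\in I_i$,
and is constant otherwise.  So $\Phi_i^*\omega|_Q$ is a form in the
variables $y_k$, $k\in I_i$, alone.  In particular, it vanishes if
$|I_i|<m$.  At most $n$ terms of the average are nonzero on $Q$, so the
coefficients of $\bar\omega|_Q$ in the coordinates $y$ are $O(1/N)$,
uniformly in $Q$.  We assign $Q$ to the first of the following cases
that applies.

\smallskip
{\em Case 1: some block has fewer than $m$ elements.}  If $k$ lies in
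that block, then $dy_k$ does not occur in $\bar\omega|_Q$.  For large
$L$, the field $L^2\sum_{l\ne k}dy_l^2$ dominates $\bar\omega$ on $Q$,
and it has zero volume.

\smallskip
{\em Case 2: there are fewer than $n/m$ blocks.}  By \eqref{eq:dom},
the field $(c/N)^{2/m}|dy|^2$ dominates $\bar\omega$ on $Q$, for a
constant $c$ independent of $N$ and $Q$.  Its volume is $(c/N)^{n/m}$.
Let $\ell$ be the largest integer strictly less than $n/m$.  At most
$\ell^nN^\ell$ labels have $\ell$ or fewer distinct entries.  So all
these cubes together have volume $O(N^{\ell-n/m})$, which is less than
$\eps$ for $N$ large.

\smallskip
{\em Case 3: there are at least $n/m$ blocks, each with at least $m$
elements.}  Then there are exactly $p=n/m$ blocks, each with exactly
$m$ elements.  The block $I_i$ contributes a form of top degree in its
own variables.  This form contains the factor
$\prod_{k\in I_i}\phi'(y_k)$, and so is supported in
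$[\frac13,\frac23]^m$.  Thus $\bar\omega|_Q$ is a crossing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:average} with $\eps/2$.  On each of the finitely
many crossings, take a patchwork given by Proposition~\ref{prop:cross},
with volumes adding up to less than $\eps/2$.  We obtain a patchwork on
$X$ of volume less than $\eps$.  By Lemma~\ref{lem:patch}(a), it is
majorized by a metric $g$ of volume less than $\eps$.

Let $M$ be a cycle of $g$-volume less than $1$.
Proposition~\ref{prop:cross} provides a form $\gamma_Q$ on each cube
$Q$ of the family.  Its support is compact in the interior of $Q$,
which is open in $X$.  So it extends to a form on $X$ vanishing near
the complement of that interior.  The patchwork dominates
$\eta=\bar\omega+\sum_Qd\gamma_Q$ on $\supp M$.  Stokes' theorem and
Lemma~\ref{lem:patch}(b) now give
\[
\Bigl|\int_M\omega\Bigr|=\Bigl|\int_M\eta\Bigr|\le\vol_m(M)<1.
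\]
By \eqref{eq:periods}, $[M]=0$ in $H_m(X,\Q)$.
\end{proof}

\begin{remark}[The hypotheses]
The condition $m\ge2$ was needed for the map $w\mapsto w^K$ and for the
inequality $n-m+1<n$.  The integrality of the coefficients of $M$ was
needed in Step~4, as \eqref{eq:stable} leads one to expect.  If $m$
does not divide $n$, there are no crossings, and the single form
$\bar\omega$ serves for all cycles, including real ones.  In that case
the volume does not bound even the stable $m$-systole, as is known
\cite{Br}.
\end{remark}

\section{Meromorphic maps and the James construction}
\label{sec:james}

Katz and Suciu deduce freedom from a topological statement
\cite[Theorem~4.1]{KS2}: the existence of what they call an
$m$-meromorphic map to a product of spheres.  We have not needed it,
but it too has a short proof without localisation.

\begin{prop}
Let $n=mp$ with $m,p\ge2$, and let $Y$ be a finite $n$-dimensional CW
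complex with $b_m(Y)=1$.  There is a map $Y\to W$, injective on
$H_m(\,\cdot\,,\Q)$, where $W$ is obtained from $(S^m)^p$ by attaching
finitely many cells of dimension less than $n$.
\end{prop}

\begin{proof}
We use two classical theorems.  For $k$ odd, every degree $k$ integral
cohomology class of a finite complex has a nonzero multiple induced by
a map to $S^k$ \cite{Se}.  The space $\Omega(S^{m+1})$ is homotopy
equivalent to the James complex $J=\bigcup_k J_k$ of $S^m$
\cite[\S4.J]{H}.  Here $J_1=S^m$, and the $n$-skeleton $J_p$ is
obtained by gluing $(S^m)^p$ to $J_{p-1}$ along a cellular map
$V\to J_{p-1}$, where $V$ consists of the points having some coordinate
at the base point.

Apply the first theorem to $Y$ if $m$ is odd.  If $m$ is even, apply it
to the suspension of $Y$ and take the adjoint map.  As in \cite{KS1},
this gives a map $Y\to J$ which is injective on $H_m(\,\cdot\,,\Q)$,
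and we may deform it into $J_p$.  Let $W$ be the union of $(S^m)^p$ and
the mapping cylinder of $V\to J_{p-1}$, glued along $V$.  Since $V$ is
a subcomplex of $(S^m)^p$, the space $W$ is homotopy equivalent to
$J_p$.  Both $V$ and $J_{p-1}$ have dimension $n-m$, so the added cells
have dimension at most $n-m+1<n$.
\end{proof}

\end{document}
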